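\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tXi}{\widetilde\Xi}
\newcommand{\Er}{\mathbf{E}_r}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title{Rigid Bundles and Singular del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
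\maketitle

\section*{Introduction}

For $3\le r\le 8$, write $\Er$ for the simply connected complex group of type
$E_r$, where $E_3=A_1\times A_2$, $E_4=A_4$ and $E_5=D_5$. Let $X$ be a del
Pezzo surface of degree $9-r$ with at worst rational double points, and let
$\tX$ be its minimal resolution. The line bundles on $\tX$ fit together into a
principal bundle for a maximal torus of a conformal form $G$ of $\Er$.
Friedman and Morgan \cite[Theorem 3.1]{FM} proved that exactly one rigid
$G$-bundle is obtained by lifting this torus bundle to a Borel subgroup. They
showed that its adjoint bundle has exactly $r+1$ independent sections on each
anticanonical curve, and that it descends to $X$. We give a short proof of
their theorem, which is stated in full as Theorem~\ref{main}.

The original proof draws on a different theory at each stage. Existence comes
from regular bundles on elliptic curves \cite{FMI}, uniqueness from
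semiuniversal deformations, triviality on the exceptional curves from the
classification of rigid $G$-bundles on $\mathbb{P}^1$, and descent from the
theorem on formal functions. None of these is used here. We compare two rigid
lifts one root at a time, and the comparison comes down to solving
$\dot c=ac+b$ on a line. Applied on $\tX$, this gives uniqueness. Applied on an
exceptional curve, it identifies the bundle with the one induced from
$SL_2\to\mathbb{P}^1$, which is trivial as a $G$-bundle. Descent then follows
from Serre vanishing and one inequality between intersection numbers. The only
Lie-theoretic input to existence is an $\mathfrak{sl}_2$-triple.

The closest later work is that of Chen and Leung \cite{CL} and of Derenthal and
Hoffmann \cite{DH}. Both use the smaller root system spanned by the exceptional
curves, and both construct the bundle from one nonzero extension class for each
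such curve. Chen and Leung allow any surface with $p_g=0$; they check
triviality on the curves type by type and quote \cite{FM} for descent.
Derenthal and Hoffmann work over a discrete valuation ring, and also prove
rigidity and uniqueness in very good characteristic. Their descent goes through
a chain of roots ending at the fundamental cycle, and then through the
infinitesimal neighborhoods of that cycle. We do not treat these more general
settings.

The construction in Lemma~\ref{exist} is that of \cite{CL,DH}, and the
comparison of cup products with Lie brackets is from \cite{DH}. We shorten it
by restricting to an anticanonical curve, which normalizes all the cohomology
classes at once. Lemma~\ref{lines}, the deduction of part (iii) of the theorem,
the use of $GL_n/G$, and the application in Section~4 follow \cite{FM}, and are
proved again here. The main changes are Proposition~\ref{unique}, its second
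use in Lemma~\ref{trivial}, and the proof of Lemma~\ref{descend}. The
proposition is an explicit case of the familiar principle that two open orbits
in an irreducible variety coincide. The last proof is a variant of Laufer's
method of changing a cycle one curve at a time \cite{Laufer}.

Two questions lie outside the reach of the argument:
\begin{enumerate}
\item Rigidity can fail in characteristic $2$ \cite{DH}. What should replace it
as a characterization of the bundle in bad characteristic?
\item Is there a similar bundle on a non-normal del Pezzo surface, as asked in
\cite{FM}?
\end{enumerate}

\section{Some results on roots}

Let $p\colon\tX\to X$ be the minimal resolution and put $K=K_{\tX}$. We use the
following standard facts \cite{Dem}. The surface $\tX$ is rational, $-K$ is
nef, and $K^2=9-r$. The irreducible curves orthogonal to $K$ are those
contracted by $p$. They are smooth rational curves of self-intersection $-2$,
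called \textsl{$-2$-curves}, and their intersection matrix is negative
definite. The system $|-K|$ contains a smooth elliptic curve $D_0$, necessarily
disjoint from the $-2$-curves. Finally,
$$R=\{\alpha\in\Pic\tX:\ \alpha^2=-2,\ \alpha\cdot K=0\}$$
is a root system of type $E_r$. We write $L_\lambda$ for the line bundle of
class $\lambda$. By Riemann--Roch, $\chi(L_\alpha)=0$ for $\alpha\in R$.

\begin{lemma}\label{lines}
\begin{enumerate}
\item[\rm (i)] If $\lambda\cdot K=0$, then $H^2(\tX;L_\lambda)=0$.
\item[\rm (ii)] If a root $\alpha$ is not effective, then
$H^i(\tX;L_\alpha)=0$ for all $i$.
\item[\rm (iii)] If a root $\alpha$ is effective, then
$H^i(\tX;L_\alpha)\to H^i(D_0;L_\alpha|D_0)$ is bijective for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $K-\lambda$ has negative intersection with the nef class $-K$, so it
is not effective, and Serre duality gives (i). Then (ii) follows from
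$\chi(L_\alpha)=0$. For (iii), $H^i(L_\alpha(-D_0))$ is dual to
$H^{2-i}(L_{-\alpha})$, which vanishes by (ii).
\end{proof}

Let $G$ be the connected reductive group whose maximal torus $T$ has character
group $\Pic\tX$, whose set of roots is $R$, and whose coroots are given by
$\langle\lambda,\alpha^\vee\rangle=-\lambda\cdot\alpha$. After the choice of a
marking, $G$ and $T$ are the groups
$\widetilde{\mathbf E}_r=\Er\times_{\Z/(9-r)\Z}\C^*$ and $\widetilde H$ of
\cite[\S2]{FM}. We write $\fg=\ft\oplus\bigoplus_{\alpha\in R}\fg^\alpha$ for
the Lie algebra of $G$.

Let $\Delta$ be the set of classes of $-2$-curves. The lattice $\Z\Delta$ is
even and negative definite, so
\begin{equation}\label{even}
Z^2\le -2\qquad\text{for every nonzero }Z\in\Z\Delta .
\end{equation}
If $Z_+$ and $Z_-$ are nonzero sums of $-2$-curves with no common component,
then $(Z_+-Z_-)^2\le-4$. Hence $\Delta$ is a base of the root system
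$R\cap\Z\Delta$. Its positive roots are exactly the effective roots, because
$-K$ is nef. Let $Z_0=\sum_{\gamma\in\Delta}n_\gamma\gamma$ be their sum. As in
any root system, $n_\gamma\ge1$ and $\langle Z_0,\gamma^\vee\rangle=2$, that is,
\begin{equation}\label{rho}
Z_0\cdot\gamma=-2\qquad\text{for all }\gamma\in\Delta .
\end{equation}

Grade the subalgebra $\fm=\ft\oplus\bigoplus_{\alpha\in R\cap\Z\Delta}\fg^\alpha$
by height with respect to $\Delta$, so that $\fm=\bigoplus_k\fm_k$ with
$\fm_0=\ft$. Choose a nonzero $e_\gamma\in\fg^\gamma$ for each
$\gamma\in\Delta$, and put $e=\sum_\gamma e_\gamma\in\fm_1$. The next lemma is
classical \cite{Kostant}.

\begin{lemma}\label{sl2}
For all $k\ge0$, $[e,\fm_k]=\fm_{k+1}$.
\end{lemma}
\begin{proof}
Take $f_\gamma\in\fg^{-\gamma}$ with $[e_\gamma,f_\gamma]=\gamma^\vee$, and put
$f=\sum n_\gamma f_\gamma$ and $h=\sum n_\gamma\gamma^\vee$. A difference of
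two elements of $\Delta$ is not a root, so $[e,f]=h$. By \eqref{rho}, $h$ acts
on $\fm_k$ as $2k$. Thus $e,h,f$ make $\fm$ a finite-dimensional
$\mathfrak{sl}_2$-module. In such a module, $e$ maps the space of weight
$j\ge0$ onto the space of weight $j+2$.
\end{proof}

\section{Rigid bundles for the Borel subgroup}

Fix an ample class $L$ on $\tX$ which is orthogonal to no root. From now on
$\alpha\in R$ is called \textsl{positive} if $L\cdot\alpha>0$; in particular,
effective roots are positive. Let $B=TU$ be the corresponding Borel subgroup of
$G$, with unipotent radical $U$ and Lie algebra $\fb$.

All bundles are holomorphic. For a principal bundle $P$ and a representation
$V$ of its structure group, $P(V)$ denotes the associated vector bundle. We
call $P$ \textsl{rigid} if $H^1(\ad P)=0$. By Lie's theorem, if the structure
group is connected and solvable, then $P(V)$ is an iterated extension of the
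line bundles associated with the weights of $V$. We use this without further
comment.

\begin{proposition}\label{unique}
Let $P$ and $P'$ be rigid $B$-bundles on a compact connected complex manifold,
with $P/U\cong P'/U$. Suppose that, for every positive root $\alpha$, the
associated line bundle $\cL_\alpha$ has $h^1(\cL_\alpha)\le1$ and
$h^2(\cL_\alpha)=0$. Then $P\cong P'$.
\end{proposition}
\begin{proof}
List the positive roots $\alpha_1,\alpha_2,\dots$ so that $L\cdot\alpha_j$ is
nondecreasing. Let $U_k\subseteq U$ be the subgroup with Lie algebra
$\bigoplus_{j>k}\fg^{\alpha_j}$; it is normal in $B$. Since all the
$H^2(\cL_\alpha)$ vanish, $P/U_k$ and $P'/U_k$ are rigid. We show by induction
on $k$ that they are isomorphic, the case $k=0$ being given. So let
$Q=P/U_{k-1}\cong P'/U_{k-1}$ and $\alpha=\alpha_k$. The kernel of
$B/U_k\to B/U_{k-1}$ is $\exp\fg^\alpha\cong\C$, and $B/U_k$ acts on it through
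the character $\alpha$.

Let $g_{ij}$ be transition functions for $P/U_k$, on a cover which we refine as
needed. Given a $1$-cocycle $c$ with values in $\cL_\alpha$, write $c_{ij}$ as
a $\fg^\alpha$-valued function using the $i$th trivialization. The functions
$\exp(c_{ij})g_{ij}$ define a $B/U_k$-bundle $P_c$, which depends up to
isomorphism only on $[c]\in H^1(\cL_\alpha)$. Every lift of $Q$ to $B/U_k$ has
this form. Thus $P/U_k=P_0$ and $P'/U_k\cong P_{c'}$ for some $c'$, and we may
assume that $H^1(\cL_\alpha)$ is a line.

Let $\sigma\in H^0(\ad Q)$, and lift it locally to functions $\sigma_i$ with
values in $\Lie(B/U_k)$. The functions $\alpha(\sigma_i)$ patch to a constant
$a$, and $b_{ij}=\sigma_i-\Ad(g_{ij})\sigma_j$ is a cocycle with values in
$\cL_\alpha$. For every $c$,
\begin{equation}\label{affine}
\sigma_i-\Ad\bigl(\exp(c_{ij})g_{ij}\bigr)\sigma_j=ac_{ij}+b_{ij}.
\end{equation}
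Hence the connecting map of $0\to\cL_\alpha\to\ad P_c\to\ad Q\to0$ sends
$\sigma$ to $a[c]+[b]$. By rigidity this map is onto for $c=0$ and for $c=c'$.
A vector space is not the union of two hyperplanes, so we can fix $\sigma$ with
$$[b]\ne0\qquad\text{and}\qquad a[c']+[b]\ne0 .$$

Now change the trivializations of $P_0$ by $\exp(t\sigma_i)$, $t\in\C$. The
transition functions of $Q$ do not change, so
$$\exp(t\sigma_i)\,g_{ij}\exp(-t\sigma_j)=\exp(c_{ij}(t))\,g_{ij}$$
for a cocycle $c(t)$, with $c(0)=0$ and $P_{c(t)}\cong P_0$. Taking the right
logarithmic derivative in $t$ and using \eqref{affine}, we find
$\dot c=ac+b$. Therefore
$$c(t)=tb\quad\text{if }a=0,\qquad
c(t)=\frac{\exp(at)-1}{a}\,b\quad\text{if }a\ne0 .$$
In both cases $[c(t)]$ passes through every point $x$ of the line
$H^1(\cL_\alpha)$ with $ax+[b]\ne0$. One such point is $[c']$, so
$P_{c'}\cong P_0$.
\end{proof}

\section{Construction and descent of the tautological bundle}

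Let $\Xi_T$ be the $T$-bundle on $\tX$ for which the line bundle associated
with each character $\lambda\in\Pic\tX$ is $L_\lambda$. A \textsl{lift} of
$\Xi_T$ is a $B$-bundle $P$ with $P/U\cong\Xi_T$. Uniqueness always means
uniqueness up to isomorphism.

\begin{theorem}[Friedman--Morgan]\label{main}
There is exactly one $G$-bundle $\tXi$ on $\tX$ such that
\begin{enumerate}
\item[\rm (i)] $\tXi\cong P\times_BG$ for some lift $P$ of $\Xi_T$;
\item[\rm (ii)] $H^1(\tX;\ad\tXi)=0$.
\end{enumerate}
If $X$ is smooth, it is $\Xi_T\times_TG$. In all cases,
\begin{enumerate}
\item[\rm (iii)] $h^0(D;\ad\tXi|D)=r+1$ for every $D\in|-K|$;
\item[\rm (iv)] $\tXi\cong p^*\Xi$ for exactly one $G$-bundle $\Xi$ on $X$.
\end{enumerate}
\end{theorem}

We need three lemmas. The first produces the bundle.

\begin{lemma}\label{exist}
The bundle $\Xi_T$ has a rigid lift.
\end{lemma}
\begin{proof}
Put $\cM_k=\Xi_T(\fm_k)$. The torus $T$ acts on $\fm$ through the quotient with
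character group $\Z\Delta$. The induced bundle for this quotient is trivial on
$D_0$, since $D_0$ misses the $-2$-curves. So there are trivializations
$\cM_k|D_0\cong\fm_k\otimes\cO_{D_0}$ compatible with brackets. Let $\eta$ span
$H^1(\cO_{D_0})$. By Lemma~\ref{lines}(iii), restriction to $D_0$ gives
identifications
\begin{equation}\label{ident}
H^0(\cM_k)=\fm_k\quad(k\ge0),\qquad H^1(\cM_k)=\fm_k\otimes\eta\quad(k\ge1),
\end{equation}
again compatible with brackets. Let $\theta=e\otimes\eta\in H^1(\cM_1)$.

For $k\ge1$ let $N_k=\exp\fm_{\ge k}\subseteq U$, and put $N=N_1$. Since
$TN/N_2=\fm_1\rtimes T$, the class $\theta$ defines a $TN/N_2$-bundle over
$\Xi_T$. The obstruction to lifting from $TN/N_k$ to $TN/N_{k+1}$ lies in
$H^2(\cM_k)$, which is zero. Lifting in any way, we obtain a $TN$-bundle $P_N$.

For $k\ge0$ put $F_k=P_N(\fm_{\ge k})$, so that $F_k/F_{k+1}=\cM_k$. On
$\fm_{\ge k}/\fm_{\ge k+2}$ the group $N_2$ acts trivially, and $\exp x$ acts
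as $1+\ad x$ for $x\in\fm_1$. Hence the composite
$$H^0(\cM_k)\xrightarrow{\ \delta\ }H^1(F_{k+1})\longrightarrow H^1(\cM_{k+1}),$$
which is the connecting map for $F_k/F_{k+2}$, is the bracket with $\pm\theta$.
It is onto by \eqref{ident} and Lemma~\ref{sl2}. So if
$H^1(F_{k+1})\to H^1(\cM_{k+1})$ is injective, then $\delta$ is onto, and
therefore $H^1(F_k)\to H^1(\cM_k)$ is injective. Since $F_k=0$ for large $k$,
descending induction shows that $H^1(F_0)$ injects into
$H^1(\cM_0)=\ft\otimes H^1(\cO_{\tX})=0$.

Let $P=P_N\times_{TN}B$. The weights of $\fb/\fm_{\ge0}$ are roots which are
not effective, so $H^1(\ad P)=H^1(F_0)=0$ by Lemma~\ref{lines}(ii).
\end{proof}

Next we apply Proposition~\ref{unique} on a $-2$-curve.

\begin{lemma}\label{trivial}
If $P$ is a rigid lift of $\Xi_T$, then $P\times_BG$ is trivial on every
$-2$-curve $C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lines}(i), $H^2(\tX;(\ad P)(-C))=0$, so $P|C$ is rigid. Let
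$\gamma=[C]$. For a root $\alpha$, the degree $\alpha\cdot\gamma$ of
$L_\alpha|C$ is $-2$ if $\alpha=\gamma$ and at least $-1$ otherwise. Thus
Proposition~\ref{unique} applies on $C$, and it is enough to find one rigid
lift of $\Xi_T|C$ whose associated $G$-bundle is trivial.

The homomorphism $\iota\colon SL_2\to G$ attached to $\gamma$ maps the upper
triangular group $B_2$ into $B$. Identify $C$ with $SL_2/B_2$ and put
$P'=SL_2\times_{B_2}B$. Then $P'\times_BG=SL_2\times_{B_2}G$ has the section
$xB_2\mapsto[x,\iota(x)^{-1}]$, so it is trivial. The line bundle associated
with $\lambda$ has degree
$-\langle\lambda,\gamma^\vee\rangle=\lambda\cdot\gamma$, so $P'$ lifts
$\Xi_T|C$.

Let $\ell\subset\C^2$ be the line fixed by $B_2$. Taking trace-free parts gives
an isomorphism of $B_2$-modules $\Hom(\C^2,\ell)\cong\Lie B_2$. So
$\Lie B_2\subset\fb$ defines a subbundle $\cO(-1)^{\oplus2}$ of $\ad P'$. The
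quotient is an iterated extension of line bundles of degrees $0$ and
$\alpha\cdot\gamma\ge-1$, with $\alpha\ne\gamma$. Hence $P'$ is rigid.
\end{proof}

The last lemma passes from the curves to their neighborhoods. We use relative
Serre vanishing \cite[Theorems 1.7.6 and 1.7.8]{Laz}: if a line bundle
$\mathcal A$ has positive degree on every curve contracted by $p$, and
$\mathcal V$ is coherent, then
$R^1p_*(\mathcal V\otimes\mathcal A^{\otimes n})=0$ for $n\gg0$. By GAGA it
applies to holomorphic vector bundles on $\tX$.

\begin{lemma}\label{descend}
Let $\mathcal V$ be a vector bundle on $\tX$ which is trivial on every
$-2$-curve. Then each $x\in X$ has a neighborhood $\Omega$ such that
$\mathcal V$ is trivial on $p^{-1}(\Omega)$.
\end{lemma}
\begin{proof}
We may assume that $x$ is singular. Fix a $-2$-curve $C_0$ over $x$. Consider
the divisors $Z\ge C_0$, supported on $-2$-curves, for which
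$R^1p_*\mathcal V(-Z)=0$. By \eqref{rho} and Serre vanishing, $nZ_0$ is one for
$n\gg0$. Take a minimal such $Z$, and suppose that $A=Z-C_0$ is nonzero. By
\eqref{even},
$$2\,Z\cdot A=Z^2+A^2-C_0^2\le-2 ,$$
so some component $C$ of $A$ has $Z\cdot C\le-1$. In the sequence
$$0\to\mathcal V(-Z)\to\mathcal V(C-Z)\to\mathcal V(C-Z)|C\to0,$$
the last term is a sum of line bundles of degree $-2-Z\cdot C\ge-1$. Therefore
$R^1p_*\mathcal V(C-Z)=0$, contrary to minimality.

Thus $R^1p_*\mathcal V(-C_0)=0$, and a frame of $\mathcal V|C_0$ extends to
sections of $\mathcal V$ over some $p^{-1}(\Omega)$. On each component of
$p^{-1}(x)$ their determinant is a section of a trivial line bundle, so it
vanishes everywhere or nowhere. It is nonzero on $C_0$ and the fiber is
connected, so it has no zero on the fiber. Since $p$ is proper, the sections
form a frame after we shrink $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
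The weights of $\fg/\fb$ are negative roots, which are not effective. By
Lemma~\ref{lines}(ii), a lift $P$ is therefore rigid if and only if
$P\times_BG$ is rigid. A rigid lift exists by Lemma~\ref{exist}. It is unique
by Proposition~\ref{unique}, whose hypotheses hold by Lemma~\ref{lines}, since
$L_\alpha|D_0\cong\cO_{D_0}$ for effective $\alpha$. This proves the existence
and uniqueness of $\tXi$. If $X$ is smooth, then $N=\{1\}$ and the construction
gives $\Xi_T\times_TG$.

For (iii), put $\mathcal G=\ad\tXi$. We have $H^1(\mathcal G)=0$ by rigidity
and $H^2(\mathcal G)=0$ by Lemma~\ref{lines}(i), so
$h^0(\mathcal G)=\chi(\mathcal G)=r+1$. As $G$ is reductive, $\mathcal G$ is
self-dual. Serre duality then gives $H^0(\mathcal G(-D))=H^1(\mathcal G(-D))=0$
for every $D\in|-K|$, so $H^0(\mathcal G)\cong H^0(\mathcal G|D)$.

For (iv), note that $p_*\cO_{\tX}=\cO_X$ because $X$ is normal. So, for
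$\Omega\subseteq X$ open, every holomorphic map from $p^{-1}(\Omega)$ to an
affine variety factors uniquely through $\Omega$. Embed $G$ in some $GL_n$. By
Lemmas~\ref{trivial} and~\ref{descend}, each point of $X$ has a neighborhood
$\Omega$ such that $\tXi(\C^n)$ is trivial on $p^{-1}(\Omega)$. There $\tXi$ is
the pullback of $GL_n\to GL_n/G$ by a map $p^{-1}(\Omega)\to GL_n/G$. The
quotient of $GL_n$ by a reductive subgroup is affine \cite{Rich}, so this map
factors through $\Omega$. Hence $\tXi$ is trivial on $p^{-1}(\Omega)$ once
$\Omega$ is small enough. Cover $X$ by such sets. Since $G$ is affine, the
transition functions of $\tXi$ descend to $X$ and define $\Xi$. For the same
reason, any isomorphism $p^*\Xi\cong p^*\Xi'$ descends to $X$.
\end{proof}

\begin{remark}
The construction of $P_N$ does not involve $L$, so $\Xi$ is independent of $L$.
The proofs also apply to the reductive subgroup with Lie algebra $\fm$ and its
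Borel subgroup $TN$. Hence $\Xi$ reduces to that subgroup, as observed in
\cite{FM}.
\end{remark}

\section{Restriction to smooth anticanonical curves}

For completeness we deduce \cite[Theorem 4.1]{FM}. Let $D\in|-K_X|$ be smooth.
It avoids the singular points, so we also regard it as a curve on $\tX$. Choose
an origin $p_0\in D$ with $\cO_X(D)|D\cong\cO_D((9-r)p_0)$. The class $-K$ is a
character of $G$ with kernel $\Er$, and the maximal torus $H=T\cap\Er$ has
character group $\Pic\tX/\Z K$. The homomorphism
$$\pi\colon\Pic\tX/\Z K\to\Pic^0D,\qquad
\pi(\lambda)=L_\lambda|D\otimes\cO_D(-(\lambda\cdot D)p_0),$$
thus defines an $H$-bundle $\xi_H$ on $D$, or equivalently a point of
$D\otimes\Lambda$, where $\Lambda$ is the coroot lattice. Its orbit under the
Weyl group $W$ is the \textsl{period point}. When $(D\otimes\Lambda)/W$ is
viewed as the moduli space of semistable $\Er$-bundles \cite{FMW}, the period
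point is the S-equivalence class of $\xi_H\times_H\Er$. Let
$z\colon\C^*\to G$ be the central cocharacter with
$\langle\lambda,z\rangle=\lambda\cdot D$.

\begin{theorem}[Friedman--Morgan]
The twist of $\Xi|D$ by $\cO_D(-p_0)$, formed using $z$, reduces to a unique
$\Er$-bundle $\xi$. This bundle is semistable, $h^0(D;\ad\xi)=r$, and the
moduli point of $\xi$ is the period point.
\end{theorem}
\begin{proof}
Let $P$ be the rigid lift. Twisting $P|D$ gives a $B$-bundle in which the line
bundle associated with $\lambda$ is $\pi(\lambda)$. Reductions to $\Er$
correspond to trivializations of $\pi(-K)\cong\cO_D$. The central automorphism
$z(t)$ multiplies these by $t^{9-r}$, so all reductions are isomorphic. Since
$\ad\Xi|D\cong\ad\xi\oplus\cO_D$, Theorem~\ref{main}(iii) gives
$h^0(\ad\xi)=r$.

By construction $\xi$ is induced from an $HU$-bundle lifting $\xi_H$. So
$\ad\xi$ is an iterated extension of line bundles of degree zero, and $\xi$ is
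semistable. Conjugating the transition functions by a regular dominant
cocharacter degenerates $\xi$ to the semistable bundle $\xi_H\times_H\Er$. The
two are therefore S-equivalent.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CL} Y. Chen and N. C. Leung, \textit{ADE bundles over surfaces with
ADE singularities}, Int. Math. Res. Not. (2014); arXiv:1209.4979.

\bibitem{Dem} M. Demazure, \textit{Surfaces de del Pezzo II--V}, in S\'eminaire
sur les Singularit\'es des Surfaces, Lecture Notes in Math. \textbf{777},
Springer, 1980, 21--69.

\bibitem{DH} U. Derenthal and N. Hoffmann, \textit{Degeneration of torsors over
families of del Pezzo surfaces}, arXiv:1601.00685.

\bibitem{FM} R. Friedman and J. W. Morgan, \textit{Exceptional groups and del
Pezzo surfaces}, Contemp. Math. \textbf{312} (2002); arXiv:math/0009155.

\bibitem{FMI} R. Friedman and J. W. Morgan, \textit{Holomorphic principal
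bundles over elliptic curves}, arXiv:math/9811130.

\bibitem{FMW} R. Friedman, J. W. Morgan and E. Witten, \textit{Principal
$G$-bundles over elliptic curves}, Math. Res. Lett. \textbf{5} (1998), 97--118.

\bibitem{Kostant} B. Kostant, \textit{The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math.
\textbf{81} (1959), 973--1032.

\bibitem{Laufer} H. Laufer, \textit{On rational singularities}, Amer. J. Math.
\textbf{94} (1972), 597--608.

\bibitem{Laz} R. Lazarsfeld, \textit{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem{Rich} R. W. Richardson, \textit{Affine coset spaces of reductive
algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\end{thebibliography}

\end{document}
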